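# A SHORT PROOF OF THE RISK BOUND FOR LOCALLY ADAPTIVE ESTIMATION OF WAVELET SPECTRA

Claude

*Autonomous unpublished manuscript*

We give a short proof of the main theorem of Van Bellegem and von Sachs (2008), which bounds the pointwise risk of an adaptive estimator of the evolutionary wavelet spectrum. One subtraction of adjacent rows makes the rescaled Gram matrix of the Haar autocorrelation wavelets diagonally dominant. As a result, the estimator can be studied one scale at a time, where it is a sum of squares of Gaussian variables. The proof uses fewer assumptions on the process and gives a smaller bound. It also yields the deviation inequality with estimated variance from the same article.

**1. Introduction.** A stationary time series distributes its variance over frequencies in a way that does not change with time. The rescaled time of Dahlhaus (1997) allows this distribution to evolve while remaining estimable. Nason, von Sachs and Kroisandt (2000) developed a time-scale version of this idea, the *locally stationary wavelet* (LSW) processes. Their second order structure is described by an *evolutionary wavelet spectrum* $S_j(z)$, a function of the scale $j$ and of the rescaled time $z\in(0,1)$.

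Van Bellegem and von Sachs (2008), cited below as VBvS, extended the model to spectra with jumps. They estimate $S_j(z_0)$ from $T$ observations by averaging a corrected Haar periodogram over an interval, which is selected in the manner of Lepski (1990) and Spokoiny (1998). Their main result, Theorem 2, states that if the spectrum is homogeneous around $z_0$, then
$$
\mathrm E|\tilde S_j(z_0)-S_j(z_0)|^p\le K\delta^{-p}T^{-p/2}\big(2^{-j/2}\delta^{-1}+k_T\big)^p,\qquad p\ge2. \tag{1.1}
$$
Here $\delta\le1$ is a lower bound on the lengths of the test intervals, and $k_T$ is of order $\log T$. We number the scales by positive integers, so our $j$ is their $-j$. We prove (1.1) with the smaller right-hand side $K(\delta T)^{-p/2}k_T^p$.

The difficulty lies in the correction of the periodogram, which mixes all scales through the inverse of a Gram matrix $A_T$. VBvS control this inverse by the bounded invertibility theorem of Nason et al. (2000), which gives entries of order $2^{-(j+\ell)/2}$. Related invertibility results are due to Cardinali and Nason (2017) and McGonigle, Killick and Nunes (2021). With entries of that size, adding the errors scale by scale loses a logarithm. VBvS treat all scales together as one indefinite quadratic form, compare its matrix with Toeplitz matrices, and bound its moments through cumulants and exponential inequalities.

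We replace these steps by the inequality
$$
\sum_\ell 2^\ell\,|(A_T^{-1})_{j\ell}|\le144, \tag{1.2}
$$
which we have not found in the literature. It takes a few lines to prove, and it includes the invertibility of $A_T$. Once it is known, the triangle inequality over scales loses only a constant.

Section 2 recalls the model. Section 3 treats the average over a fixed interval, and Section 4 states the risk bound, Theorem 2. Section 3.3 recovers the other theorem of VBvS and is not needed for the risk bound. Our two theorems carry the same numbers as theirs.

The proofs are in the appendices. That of the risk bound consists of Appendices A and B.1–B.3, and the only result it quotes is the standard deviation inequality for weighted chi-square sums [Laurent and Massart (2000)]. Several ideas are borrowed. The control of time shifts by total variation follows VBvS. Bounding an inverse by diagonal dominance is classical [Varah (1975)]. The comparison of the selected interval with one of its test intervals is Lepski's argument, also used by VBvS. We apply it pathwise, as is now customary; see, for instance, Goldenshluger and Lepski (2011).

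**2. Locally stationary wavelet processes.** We write $\|Y\|_q=(\mathrm E|Y|^q)^{1/q}$ for random variables, and $|x|_q$ and $\langle x,y\rangle$ for the $\ell^q$ norm and the inner product of sequences. The symbols $\wedge$ and $\vee$ denote minimum and maximum.

2.1. *The nondecimated Haar system.* The theorems of VBvS concern Haar wavelets, and so do ours. For $j\ge1$ and $k,t\in\mathbb Z$, let
$$
\psi_{jk}(t)=2^{-j/2}\big(\mathbb I_{\{0\le k-t<2^{j-1}\}}-\mathbb I_{\{2^{j-1}\le k-t<2^j\}}\big).
$$
The *autocorrelation wavelets* and their Gram matrix are
$$
\Psi_j(\tau)=\sum_k\psi_{jk}(0)\psi_{jk}(\tau),\qquad A_{j\ell}=\langle\Psi_j,\Psi_\ell\rangle .
$$
For $T\ge2$, put $N=\lfloor\log_2T\rfloor$ and $A_T=(A_{j\ell})_{1\le j,\ell\le N}$. This matrix is invertible (Lemma A.2), and we set $a_{j\ell}=(A_T^{-1})_{j\ell}$.

2.2. *The process and its spectrum.* The following definition is that of VBvS.

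DEFINITION 1. An LSW process is an array with a mean-square representation
$$
X_{t,T}=\sum_{j\ge1}\sum_{k=0}^{T-1}w_{jk;T}\,\psi_{jk}(t)\,\xi_{jk},\qquad t=0,\dots,T-1,
$$
in which the $\xi_{jk}$ are centered and orthonormal. The amplitudes are tied to functions $W_j$ on $(0,1)$, and to the spectrum $S_j=W_j^2$, by the conditions
$$
\sup_z\sum_jS_j(z)\le\overline C,\qquad \max_k|w_{jk;T}-W_j(k/T)|\le C_j/T,
$$
$$
\mathrm{TV}(S_j)\le L_j,\qquad \sum_j2^j(2^jL_j+C_j)\le\rho .
$$
Here $\overline C$ and $\rho$ are finite, TV denotes total variation, and $S_j(0)$ is read as a right limit.

ASSUMPTION 1. The family $\{\xi_{jk}\}$ is Gaussian.

ASSUMPTION 2. $\sum_{m>\log_2T}\sup_zS_m(z)=O(T^{-1})$.

These are Assumptions 3 and 4 of VBvS. We do not need their Assumptions 1 and 2, on summable covariances and a positive local variance.

Put $v_{mk}=w_{mk;T}^2$ for $0\le k<T$, and $v_{mk}=0$ otherwise. There is a constant $B$, independent of $m$ and $T$, such that
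$$
\sup_zS_m(z),\quad \mathrm{TV}(S_m),\quad T\max_{0\le k<T}|v_{mk}-S_m(k/T)|,\quad \max_kv_{mk},\quad \sum_{k\in\mathbb Z}|v_{m,k+1}-v_{mk}|\ \le\ B2^{-m}. \tag{2.1}
$$
Indeed, the first bound follows from Assumption 2 with $T=2^{m-1}$. The second and third quantities are at most $L_m$ and $C_m(2\overline C^{1/2}+\rho)$, and $L_m,C_m\le\rho2^{-m}$. The last two bounds follow from the first three by the triangle inequality.

**3. A preliminary estimator of the spectrum.**

3.1. *The averaged corrected periodogram.* For an interval $\mathcal R\subseteq(0,1)$, let $\mathcal RT=\{k\in\mathbb Z:k/T\in\mathcal R\}$, and let $n_{\mathcal R}$ be the cardinality of this set. We only consider intervals with $n_{\mathcal R}\ge1$. Their length satisfies $|\mathcal R|T\le n_{\mathcal R}+1\le2n_{\mathcal R}$. Define
$$
d_{\ell k}=\sum_{t=0}^{T-1}X_{t,T}\psi_{\ell k}(t),\qquad \bar I_{\ell,\mathcal R}=\frac1{n_{\mathcal R}}\sum_{k\in\mathcal RT}d_{\ell k}^2 .
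$$
For $1\le j\le N$, the preliminary estimator of VBvS is
$$
Q_{j,\mathcal R;T}=\sum_{\ell=1}^Na_{j\ell}\bar I_{\ell,\mathcal R}+\frac1{n_{\mathcal R}}\sum_{k\in\mathcal RT}z_{jk}. \tag{3.1}
$$
The regularizing variables $z_{jk}\sim\mathcal N(0,C^22^{-j})$ are independent of each other and of the data, and $C>0$ is a given constant. We write $\sigma_{j,\mathcal R}^2=\operatorname{Var}Q_{j,\mathcal R;T}$, and we denote the continuous and discrete averages of the spectrum by
$$
Q_{j,\mathcal R}=\frac1{|\mathcal R|}\int_{\mathcal R}S_j(z)\,dz,\qquad \bar S_{j,\mathcal R}=\frac1{n_{\mathcal R}}\sum_{k\in\mathcal RT}S_j(k/T).
$$

3.2. *Bias, variance and moments.* The next bounds hold for every interval, including those that touch the ends of the sample.

PROPOSITION 1. *Under Assumptions 1 and 2, there is a constant $K=K(B,C)$ such that, for all $T\ge2$, $1\le j\le N$, $q\ge2$ and all $\mathcal R$, with $n=n_{\mathcal R}$,*
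$$
|\mathrm EQ_{j,\mathcal R;T}-\bar S_{j,\mathcal R}|\le K/n, \tag{3.2}
$$
$$
Cn^{-1/2}\le2^{j/2}\sigma_{j,\mathcal R}\le Kn^{-1/2}, \tag{3.3}
$$
$$
\|Q_{j,\mathcal R;T}-\bar S_{j,\mathcal R}\|_q\le K\big(\sqrt{q2^{-j}/n}+q/n\big). \tag{3.4}
$$

See Appendix B.2 for the proof. At a fixed scale and on a fixed interval, the bias is thus $O(T^{-1})$. The corresponding bound in Proposition 2 of VBvS is $O(T^{-1/2})$.

3.3. *Deviations with an estimated variance.* The first term of (3.1) is a quadratic form in the data, with the $T\times T$ matrix
$$
U_{st}=\frac1{n_{\mathcal R}}\sum_{\ell=1}^Na_{j\ell}\sum_{k\in\mathcal RT}\psi_{\ell k}(s)\psi_{\ell k}(t).
$$
Let $M_T\ge1$, and let $\mathcal R_T(s)$ be an interval of length $h_T$ whose closure contains $s/T$. VBvS estimate the covariance matrix $\Sigma$ of the data, and then the variance, by
$$
\tilde\Sigma_{s,s+u}=\mathbb I_{\{|u|\le M_T\}}\sum_{m=1}^NQ_{m,\mathcal R_T(s);T}\Psi_m(u),\qquad 
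\tilde\sigma_{j,\mathcal R}^2=2\|U\tilde\Sigma\|_F^2+\frac{C^22^{-j}}{n_{\mathcal R}},
$$
where $\|\cdot\|_F$ is the Frobenius norm. Let $c_X(z,u)=\sum_{m\ge1}S_m(z)\Psi_m(u)$ be the local autocovariance, and let $J_T\ge1$ be the coarsest scale of interest.

ASSUMPTION 3. As $T\to\infty$,
$$
\varepsilon_T:=h_T+\frac{M_T\log^2T}{h_TT}+\sum_{|u|>M_T}\sup_zc_X(z,u)^2=o(2^{-J_T}).
$$

Assumption 5 of VBvS gives this rate for the first two terms, and their Assumption 6 gives it for the third.

THEOREM 1. *Let Assumptions 1–3 hold and fix $\delta>0$. Then, uniformly in $\eta>0$, $1\le j\le J_T$ and $|\mathcal R|\ge\delta$,*
$$
\Pr\big(|Q_{j,\mathcal R;T}-Q_{j,\mathcal R}|>2\tilde\sigma_{j,\mathcal R}\,\eta\big)\le e^{-\eta^2/2}+o(1).
$$

The proof is in Appendix B.4. Theorem 1 of VBvS has the threshold $2\tilde\sigma_{j,\mathcal R}\eta\sqrt{1-\gamma_T}$ for some $\gamma_T\to0$, and its exponential term is at least $(3+e)e^{-\eta^2/16}$. It therefore follows with $\gamma_T=0$.

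**4. Pointwise adaptive estimation.** Fix $z_0\in(0,1)$, $1\le j\le N$, $p\ge2$ and $\alpha>0$. The tuning parameters are those of VBvS:
$$
\eta=5(2\alpha+p)2^{j/2},\qquad \kappa_1\log T\le k_T\le\kappa_2\log T,
$$
where $\kappa_1,\kappa_2$ are arbitrary positive constants.

4.1. *The test and the selected interval.* Let $\Lambda$ be a finite family of intervals containing $z_0$, called *candidates*. Each $\mathcal I\in\Lambda$ comes with a finite family $\wp(\mathcal I)$ of subintervals, its *test intervals*. All candidates and test intervals have length at least $\delta>0$. A candidate $\mathcal I$ is *accepted* if
$$
|Q_{j,\mathcal I;T}-Q_{j,\mathcal U;T}|\le2\eta k_T(\sigma_{j,\mathcal I}+\sigma_{j,\mathcal U})\qquad\text{for all }\mathcal U\in\wp(\mathcal I). \tag{4.1}
$$
As in VBvS, the procedure starts from a shortest candidate $\mathcal I_0$, which is accepted without a test. Formally, $\wp(\mathcal I_0)=\{\mathcal I_0\}$. Let $\tilde{\mathcal R}$ be a longest accepted candidate, ties being broken by a fixed rule. The adaptive estimator is
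$$
\tilde S_j(z_0)=Q_{j,\tilde{\mathcal R};T}.
$$

4.2. *The risk in homogeneous regions.* Following (4.4)–(4.5) of VBvS, we call an interval $\mathcal R$ *homogeneous* if
$$
b(\mathcal R):=\sup_{z\in\mathcal R}|S_j(z)-Q_{j,\mathcal R}|\le2^{j/2}\sqrt{\alpha+p}\;\sigma_{j,\mathcal R}\,k_T. \tag{4.2}
$$
We call a candidate *anchored* if it, or one of its test intervals, is a subset of some homogeneous interval containing $z_0$. The test sets are linked to a given homogeneous interval $\mathcal R\ni z_0$ as follows.

ASSUMPTION 4. Every candidate of length at least $|\mathcal R|$ is anchored. In addition, either (a) the shorter candidates are anchored too, or (b) $\mathcal R\in\Lambda$.

THEOREM 2. *Let $\mathcal R\ni z_0$ be homogeneous, and let Assumptions 1, 2 and 4 hold. There are constants $K$ and $T_0$, depending only on $B,C,\alpha,p,\kappa_1,\kappa_2$, such that for $T\ge T_0$,*
$$
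\mathrm E|\tilde S_j(z_0)-S_j(z_0)|^p\le K(\delta T)^{-p/2}k_T^p .
$$
*In particular, (1.1) holds.*

The proof is in Appendix B.3. The constants do not depend on $j$, $\delta$, $z_0$ or the test sets. The restriction on the number of test intervals in Assumption 7(2) of VBvS is not needed.

REMARK 1 (Test sets). Assumption 4(a) spells out the properties of the test sets that VBvS use in their Appendix B.8. When $|\tilde{\mathcal R}|\ge|\mathcal R|$, they choose a member of $\wp(\tilde{\mathcal R})$ inside $\mathcal R$; compare their Assumption 7(3). When $|\tilde{\mathcal R}|<|\mathcal R|$, they take $\tilde{\mathcal R}$ itself to be homogeneous. Both situations are instances of anchoring. For example, (a) holds if $\mathcal I_0$ is homogeneous and is a test interval of every candidate. Alternative (b) is an extension, in which nothing is asked of the shorter candidates.

Some link of this kind is necessary for (1.1). Take $j=1$, $z_0=1/2$, $\mathcal R=[0.4,0.6]$ and $S_1=1+\mathbb I_{\mathcal R}$, with all other scales inactive. Let $\Lambda=\{\mathcal R,(0,1)\}$, and test $(0,1)$ only against $(0,1/2]$. The mean of $S_1$ is $1.2$ on both of these intervals. By Proposition 1, $(0,1)$ is accepted with probability tending to one, and the estimator converges in probability to $1.2$, although $S_1(z_0)=2$.

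## APPENDIX A: THE HAAR AUTOCORRELATION WAVELETS AND THEIR GRAM MATRIX

The identities (A.1) and (A.2) are known. For the first, see Lemma 6 of Fryźlewicz, Van Bellegem and von Sachs (2003). For the second, see Nason et al. (2000) and Eckley and Nason (2005). We include their derivation.

LEMMA A.1. *For every finitely supported sequence $x$,*
$$
\sum_{m\ge1}2^{-m}\sum_{k\in\mathbb Z}\langle x,\psi_{mk}\rangle^2=|x|_2^2. \tag{A.1}
$$
*The entries of $A$ are*
$$
A_{mm}=\frac{4^m+5}{3\cdot2^m},\qquad A_{m\ell}=A_{\ell m}=\frac{4^m/2+1}{2^\ell}\quad(m<\ell), \tag{A.2}
$$
*and they satisfy*
$$
\sum_{m\ge1}A_{\ell m}\le\sum_{m\ge1}2^{(\ell\vee m)-m}A_{\ell m}\le3\cdot2^\ell. \tag{A.3}
$$

PROOF. Let $F_a(\tau)=(1-|\tau|/a)_+$ for integers $a\ge1$. Counting the overlaps of two Haar wavelets gives $\Psi_m=2F_{2^{m-1}}-F_{2^m}$. Hence $\sum_m2^{-m}\Psi_m$ telescopes to $F_1=\mathbb I_{\{0\}}$. Since $\sum_k\langle x,\psi_{mk}\rangle^2=\sum_{s,t}x_sx_t\Psi_m(s-t)$, this proves (A.1).

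From $\sum_\tau F_a(\tau)=a$ and $\sum_\tau|\tau|F_a(\tau)=(a^2-1)/3$, we get $\langle F_a,F_b\rangle=a-(a^2-1)/(3b)$ for $a\le b$. Bilinearity gives (A.2). In particular, $0<2^{\ell\vee m}A_{\ell m}\le4^{\ell\wedge m}$, so the middle sum in (A.3) is at most $\sum_{m\le\ell}2^m+4^\ell\sum_{m>\ell}2^{-m}\le3\cdot2^\ell$. □

LEMMA A.2. *The matrix $A_T$ is invertible, and for $1\le j\le N$,*
$$
\sum_{\ell=1}^N2^\ell|a_{j\ell}|\le144,\qquad \sum_{\ell=1}^N2^{\ell/2}|a_{j\ell}|\le864\cdot2^{-j/2}. \tag{A.4}
$$

PROOF. Below the diagonal, the entries of $A$ halve from one row to the next. We cancel them by defining the $N\times N$ matrix
$$
G_{1\ell}=36\cdot2^{-\ell}A_{1\ell},\qquad G_{m\ell}=2^{-\ell}(48A_{m\ell}-24A_{m-1,\ell})\quad(m\ge2).
$$
By (A.2), in every row, including the first,
$$
G_{m\ell}=\begin{cases}21\cdot4^{m-\ell}+24\cdot4^{-\ell},&m<\ell,\\ 13+56\cdot4^{-\ell},&m=\ell,\\ 4-16\cdot4^{-\ell},&m=\ell+1,\\ 0,&m>\ell+1.\end{cases}
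$$
In column $\ell$, the diagonal entry exceeds $13$. The other entries are nonnegative, and their sum is at most $7+24(\ell-1)4^{-\ell}+4\le12.5$. Therefore $|Gy|_1\ge|y|_1/2$ for all $y\in\mathbb R^N$.

Given $x\in\mathbb R^N$, take $y_\ell=2^\ell x_\ell$. The definition of $G$ gives $|Gy|_1\le72|A_Tx|_1$, so
$$
\sum_\ell2^\ell|x_\ell|\le144\,|A_Tx|_1 .
$$
Thus $A_T$ is invertible. Its inverse is symmetric, and taking for $x$ its $j$th column gives the first bound. By symmetry again, $|a_{j\ell}|\le144\cdot2^{-(j\vee\ell)}$. The second sum is then at most $144\cdot2^{-j/2}\sum_{\ell\in\mathbb Z}2^{-|\ell-j|/2}$, and the last series is less than $6$. □

## APPENDIX B: PROOFS

The letter $K$ denotes a constant that may change from line to line. It depends only on $B$ and $C$, and in Appendix B.3 also on $\alpha,p,\kappa_1,\kappa_2$.

Let $Y=\sum_i\lambda_i(\zeta_i^2-1)$ be a finite sum, with $\lambda_i\ge0$ and independent standard Gaussian $\zeta_i$. Lemma 1 of Laurent and Massart (2000) gives $\Pr(|Y|>2|\lambda|_2\sqrt x+2|\lambda|_\infty x)\le2e^{-x}$ for all $x>0$. Integrating this tail yields
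$$
\|Y\|_q\le K\big(\sqrt q\,|\lambda|_2+q|\lambda|_\infty\big),\qquad q\ge2. \tag{B.1}
$$

**B.1. The periodogram at a single scale.** Here and in Appendix B.2, we fix $\mathcal R$ and omit it from $n_{\mathcal R}$, $\bar I_{\ell,\mathcal R}$ and $\bar S_{m,\mathcal R}$.

LEMMA B.1. *Under Assumptions 1 and 2, for $1\le\ell\le N$ and $q\ge2$,*
$$
\operatorname{Var}\bar I_\ell\le2B^2\,2^\ell/n,\qquad \|\bar I_\ell-\mathrm E\bar I_\ell\|_q\le K\big(\sqrt{q2^\ell/n}+q2^\ell/n\big), \tag{B.2}
$$
$$
\Big|\mathrm E\bar I_\ell-\sum_{m=1}^NA_{\ell m}\bar S_m\Big|\le7B\,2^\ell/n. \tag{B.3}
$$

PROOF. Sums over $k$ run over $\mathcal RT$. For $x$ supported in $\{0,\dots,T-1\}$, (2.1) and (A.1) give
$$
\operatorname{Var}\Big(\sum_tx_tX_{t,T}\Big)=\sum_{m\ge1}\sum_{r\in\mathbb Z}v_{mr}\langle x,\psi_{mr}\rangle^2\le B|x|_2^2. \tag{B.4}
$$

*Fluctuation.* Restricting a sequence to $\{0,\dots,T-1\}$ does not increase its norm. Hence $\mathrm Ed_{\ell k}^2\le B$ and, by Young's convolution inequality,
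$$
\operatorname{Var}\Big(\sum_ky_kd_{\ell k}\Big)\le B\Big|\sum_ky_k\psi_{\ell k}\Big|_2^2\le B|\psi_{\ell0}|_1^2\,|y|_2^2=B2^\ell|y|_2^2 .
$$
The eigenvalues $\lambda_i$ of the covariance matrix of $(d_{\ell k})_{k\in\mathcal RT}$ thus satisfy $|\lambda|_1\le Bn$ and $|\lambda|_\infty\le B2^\ell$, so that $|\lambda|_2^2\le B^22^\ell n$. The variable $n(\bar I_\ell-\mathrm E\bar I_\ell)$ has the law of $\sum_i\lambda_i(\zeta_i^2-1)$, whose variance is $2|\lambda|_2^2$. With (B.1), this proves (B.2).

*Expectation.* Put $\omega_m(u)=\langle\psi_{\ell0},\psi_{mu}\rangle^2$. This vanishes for $|u|\ge2^{\ell\vee m}$, and expanding the square gives $\sum_u\omega_m(u)=A_{\ell m}$. We pass from $\sum_k\mathrm Ed_{\ell k}^2$ to $n\sum_{m\le N}A_{\ell m}\bar S_m$ by three replacements.

First, replace $\mathrm Ed_{\ell k}^2$ by $\sum_{m\ge1}\sum_u\omega_m(u)v_{m,k+u}$. The two agree by (B.4) when $k\ge2^\ell-1$, because $\psi_{\ell k}$ is then supported in $\{0,\dots,T-1\}$. For the other $k$, both lie in $[0,B]$, the second by (2.1) and (A.1). The total error is at most $B2^\ell$.

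Second, replace $v_{m,k+u}$ by $v_{mk}$. By (2.1), $\sum_k|v_{m,k+u}-v_{mk}|\le|u|B2^{-m}$. By (A.3), the total error is at most $B\sum_m2^{(\ell\vee m)-m}A_{\ell m}\le3B2^\ell$. We are left with $\sum_k\sum_{m\ge1}A_{\ell m}v_{mk}$.

Third, replace $v_{mk}$ by $S_m(k/T)$ if $m\le N$, and by $0$ if $m>N$. In both cases the change is at most $B/T$, by (2.1) and $2^{N+1}>T$. Since $n\le T$, the total error is at most $B\sum_mA_{\ell m}\le3B2^\ell$.

Adding the three errors and dividing by $n$ gives (B.3). □

**B.2. Proof of Proposition 1.** Let $\bar z\sim\mathcal N(0,C^22^{-j}/n)$ be the last term of (3.1). Since $(a_{j\ell})$ is the inverse of $A_T$,
$$
Q_{j,\mathcal R;T}-\bar S_j=\sum_{\ell=1}^Na_{j\ell}\Big(\mathrm E\bar I_\ell-\sum_{m=1}^NA_{\ell m}\bar S_m\Big)+\sum_{\ell=1}^Na_{j\ell}(\bar I_\ell-\mathrm E\bar I_\ell)+\bar z .
$$
Apply the triangle inequality, Lemma B.1 and (A.4). The first sum is at most $K/n$ in absolute value. The second has $L^2$ norm at most $K\sqrt{2^{-j}/n}$ and $L^q$ norm at most $K(\sqrt{q2^{-j}/n}+q/n)$. Also $\|\bar z\|_q\le C\sqrt{q2^{-j}/n}$. This gives all the upper bounds. The lower bound in (3.3) holds because $\bar z$ is independent of the data. □

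**B.3. Proof of Theorem 2.** We omit the index $j$. Put $r=k_T/\sqrt{\delta T}$ and $q=\log T$, and take $T$ so large that $q\ge p$. With $\mathcal U$ ranging over all candidates and test intervals, define
$$
Z=\max_{\mathcal U}\sqrt{n_{\mathcal U}}\,|Q_{\mathcal U;T}-\bar S_{\mathcal U}|,\qquad n_*=\min_{\mathcal U}n_{\mathcal U}\ge1\vee(\delta T/2).
$$
Each term of the maximum depends only on the set $\mathcal UT$, and there are at most $T^2$ such sets. Bounding $Z^q$ by a sum, and using $T^{2/q}=e^2$ and (3.4), we get
$$
\|Z\|_p\le\|Z\|_q\le K\big(\sqrt q+q/\sqrt{n_*}\big)\le Kk_T. \tag{B.5}
$$

Suppose that $\tilde{\mathcal R}$ is anchored. Then some $\mathcal U\in\wp(\tilde{\mathcal R})\cup\{\tilde{\mathcal R}\}$ lies in a homogeneous interval $\mathcal H\ni z_0$. By (4.1),
$$
\begin{aligned}
|\tilde S(z_0)-S(z_0)|&\le|Q_{\tilde{\mathcal R};T}-Q_{\mathcal U;T}|+|Q_{\mathcal U;T}-\bar S_{\mathcal U}|+|\bar S_{\mathcal U}-S(z_0)|\\
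&\le2\eta k_T(\sigma_{\tilde{\mathcal R}}+\sigma_{\mathcal U})+Z/\sqrt{n_*}+2b(\mathcal H).
\end{aligned}
$$
The three intervals have length at least $\delta$, so the first and last terms are at most $Kr$, by (3.3) and (4.2).

If $\tilde{\mathcal R}$ is not anchored, the loss is still at most $Z/\sqrt{n_*}+B$, because $\bar S_{\tilde{\mathcal R}}$ and $S(z_0)$ lie in $[0,B]$. With (B.5), it follows that
$$
\|\tilde S(z_0)-S(z_0)\|_p\le Kr+B\Pr(\tilde{\mathcal R}\text{ is not anchored})^{1/p}. \tag{B.6}
$$
Under alternative (a), the probability is zero and the proof is complete.

*Alternative* (b). If $n_*\le q$, then $r\ge\kappa_1\sqrt{q/2}\ge\kappa_1$, and (B.6) suffices. Let $n_*>q$, so that $\|Z\|_q\le K\sqrt q$ by (B.5). By (4.2) and (3.3), $2b(\mathcal R)\le\eta k_T\sigma_{\mathcal R}$, and $n_{\mathcal U}^{-1/2}\le\eta\sigma_{\mathcal U}/C$ for every interval $\mathcal U$. Hence, for $\mathcal U\in\wp(\mathcal R)$,
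$$
|Q_{\mathcal R;T}-Q_{\mathcal U;T}|\le2b(\mathcal R)+Z\big(n_{\mathcal R}^{-1/2}+n_{\mathcal U}^{-1/2}\big)\le\eta\,(k_T+Z/C)(\sigma_{\mathcal R}+\sigma_{\mathcal U}).
$$
If $Z\le Ck_T$, then $\mathcal R$ is accepted, so $|\tilde{\mathcal R}|\ge|\mathcal R|$ and $\tilde{\mathcal R}$ is anchored. By Markov's inequality,
$$
\Pr(Z>Ck_T)\le(K/\sqrt q)^q\le e^{-pq}=T^{-p}\qquad\text{for }T\ge T_0 .
$$
The last term of (B.6) is therefore at most $B/T\le Kr$. □

**B.4. Proof of Theorem 1.** Assumption 3 implies $h_TT\to\infty$ and $2^{J_T}=o(T)$. We first control the estimated covariance matrix.

LEMMA B.2. *Under Assumptions 1–3, $\mathrm E\|\tilde\Sigma-\Sigma\|_F^2\le KT\varepsilon_T$ for large $T$.*

PROOF. For a possibly random function $g$ of $s\in\{0,\dots,T-1\}$, put $\|g\|_*^2=T^{-1}\sum_s\mathrm Eg(s)^2$. Terms that refer to entries outside the matrix are omitted. We compare both matrices with $c_X$, one diagonal at a time. We use $\|g\|_*^2\le|g|_\infty|g|_1/T$ for deterministic $g$, together with
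$$
|\Psi_m(u)|\le\sum_k|\psi_{mk}(0)\psi_{mk}(u)|\le\mathbb I_{\{2^m>|u|\}} .
$$

We have $\Sigma_{s,s+u}=\sum_m\sum_{0\le k<2^m}v_{m,s+k}\psi_{mk}(0)\psi_{mk}(u)$. For such $k$, the function $g(s)=v_{m,s+k}-S_m(s/T)$ satisfies $|g|_\infty\le B2^{-m}$ and $|g|_1\le(k+1)B2^{-m}\le B$, by (2.1). Hence
$$
\|\Sigma_{s,s+u}-c_X(s/T,u)\|_*\le\sum_{m:\,2^m>|u|}\frac B{\sqrt{2^mT}}\le\frac K{\sqrt{T(1+|u|)}}. \tag{B.7}
$$

Next let $g(s)=\bar S_{m,\mathcal R_T(s)}-S_m(s/T)$. Then $|g(s)|$ is at most the sum of the absolute increments of $k\mapsto S_m(k/T)$ within distance $h_TT$ of $s$. Each increment occurs for at most $2h_TT$ values of $s$. Thus $|g|_1\le2h_TTB2^{-m}$, and also $|g|_\infty\le B2^{-m}$, so that $\|g\|_*\le B2^{-m}\sqrt{2h_T}$.

By (3.4), $\|Q_{m,\mathcal R_T(s);T}-\bar S_{m,\mathcal R_T(s)}\|_*\le K(h_TT)^{-1/2}$ for each $m\le N$. The scales $m>N$ contribute at most $2B/T$ to $c_X$. Therefore, for $|u|\le M_T$,
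$$
\|\tilde\Sigma_{s,s+u}-c_X(s/T,u)\|_*\le\frac{K\sqrt{h_T}}{1+|u|}+\frac{K\log T}{\sqrt{h_TT}}. \tag{B.8}
$$
For $|u|>M_T$, the left-hand side of (B.8) is at most $\sup_z|c_X(z,u)|$. Squaring these bounds and (B.7), and summing over $|u|<T$, we obtain $K(\varepsilon_T+T^{-1}\log T)\le K\varepsilon_T$. □

PROOF OF THEOREM 1. For the uniformity, it suffices to argue along arbitrary sequences $j\le J_T$ and $\mathcal R$ with $|\mathcal R|\ge\delta$. Write $n,\sigma,\tilde\sigma$ without indices. By (3.3), $(n\sigma)^2\ge C^22^{-J_T}\delta T/2\to\infty$.

By (A.1) and (A.4), $|x'Ux|\le n^{-1}\sum_\ell2^\ell|a_{j\ell}|\,|x|_2^2\le144|x|_2^2/n$. So the symmetric matrix $U$ has spectral norm at most $144/n$. That of $\Sigma$ is at most $B$, by (B.4).

The centered estimator has the law of $\sum_i\mu_i(\zeta_i^2-1)+\bar z$, where the $\mu_i$ are the eigenvalues of $\Sigma^{1/2}U\Sigma^{1/2}$ and $\bar z$ is an independent average of $n$ i.i.d. Gaussian variables. The sum of the third absolute moments of all these summands, divided by $\sigma^3$, is at most $K(\max_i|\mu_i|/\sigma+n^{-1/2})$. This tends to zero because $|\mu_i|\le144B/n$, so Lyapunov's central limit theorem applies.

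The uniform distributions on $\mathcal R$ and on its grid points give each subinterval masses that differ by at most $2/n$. Integration by parts yields $|\bar S_{j,\mathcal R}-Q_{j,\mathcal R}|\le2\,\mathrm{TV}(S_j)/n$. With (3.2), the bias is $O(1/n)=o(\sigma)$. Hence $(Q_{j,\mathcal R;T}-Q_{j,\mathcal R})/\sigma$ converges in law to a standard Gaussian $\zeta$, and the distribution functions converge uniformly.

Finally, $\sigma^2=2\operatorname{tr}\{(U\Sigma)^2\}+C^22^{-j}/n\le2\|U\Sigma\|_F^2+C^22^{-j}/n$. The triangle inequality gives $\sigma\le\tilde\sigma+\sqrt2\,(144/n)\|\tilde\Sigma-\Sigma\|_F$. By Markov's inequality and Lemma B.2,
$$
\Pr(2\tilde\sigma<\sigma)\le\frac{KT\varepsilon_T}{(n\sigma)^2}\le\frac{K2^{J_T}\varepsilon_T}{\delta}\to0 .
$$
The probability in the theorem is thus at most $\Pr(|\zeta|>\eta)+o(1)\le e^{-\eta^2/2}+o(1)$, uniformly in $\eta$. □
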